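\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\newtheorem{rem}[para]{\bf Remark}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qp}{{{\mathbb Q}_p}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bT}{{\bf T}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frb}{{\mathfrak b}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frx}{{\mathfrak x}}
\newcommand{\frz}{{\mathfrak z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cTlamu}{\cT_\lambda^\mu}
\newcommand{\cTmula}{\cT_\mu^\lambda}
\newcommand{\DG}{{D(G)}}
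\renewcommand{\DH}{{D(H)}}
\newcommand{\DrH}{{D_r(H)}}
\newcommand{\md}{\mbox{-}{\rm mod}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\id}{{\rm id}}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sub}{\subset}
\newcommand{\vep}{\varepsilon}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\pair}[2]{\langle #1 , #2 \rangle}

\begin{document}

\title[Translation equivalences via Cayley--Hamilton]{Translation equivalences for locally analytic representations via the Cayley--Hamilton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive $p$-adic group with Lie algebra $\frg$. Jena, Lahiri and Strauch showed that translation between anti-dominant weights with the same stabilizer is an equivalence on modules over the locally analytic distribution algebra $\DG$. They deduced this from the corresponding theorem of Bernstein and Gelfand for $U(\frg)$. We give a short direct proof of both theorems. The unit and counit are assembled into one matrix over $U(\frg)$. This matrix is invertible on Verma modules, and the Cayley--Hamilton theorem then shows that it is invertible on every module with the same generalized infinitesimal character.
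\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\bG$ be a connected split reductive group over a finite extension $F$ of $\Qp$, with split maximal torus $\bT$ and Weyl group $W$. Let $\DG$ be the algebra of locally $F$-analytic distributions on $G=\bG(F)$, with coefficients in a finite extension $E$ of $F$. It contains the enveloping algebra $U = U(\frg_E)$, and the center $\frz_E$ of $U$ is central in $\DG$.

\vskip8pt

{\it The equivalence theorem.} For a weight $\lambda \in \frt_E^*$ let $\DG\md_{|\lambda|}$ be the category of $\DG$-modules with generalized infinitesimal character $\chi_\lambda$. Suppose that $\nu = \mu-\lambda$ is algebraic, and let $L(\onu)$ be the irreducible representation of $\bG$ with extremal weight $\nu$. In \cite{JLS}, A.~Jena, A.~Lahiri and M.~Strauch study the functor
\[\cTlamu: \DG\md_{|\lambda|} \lra \DG\md_{|\mu|} \;, \qquad M \rightsquigarrow \pr_{|\mu|}\big(L(\onu) \ot_E M\big) \;,\]
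where $\pr_{|\mu|}$ takes the component belonging to $\chi_\mu$. The purpose of this paper is to give an elementary proof of their main result \cite[Thm.~1, Thm.~3.2.1]{JLS}.

\vskip8pt

{\bf Theorem 1.} (Thm.~\ref{D-equivalence}) {\it Assume that $\lambda,\mu \in \frt^*_E$ have the following properties.
\begin{itemize}
\item[(i)] The difference $\mu-\lambda$ is the derivative of an algebraic character of $\bT$.
\item[(ii)] Both weights are anti-dominant.
\item[(iii)] They have the same stabilizer under the dot-action of $W$.
\end{itemize}
Then $\cTlamu$ and $\cTmula$ are mutually quasi-inverse equivalences between $\DG\md_{|\lambda|}$ and $\DG\md_{|\mu|}$. The same holds for coadmissible modules, and for finitely generated modules over the Banach completions $\DrH$, where $H \sub G$ is compact open.}

\vskip8pt

{\it Earlier proofs.} In \cite{JLS} the theorem is reduced to its analogue for $U$-modules, due to J.~Bernstein and S.~Gelfand \cite[4.1]{BeGe}. The treatment of translation functors for locally analytic representations by N.~Abe and F.~Herzig \cite[sec.~2]{AH} also starts from \cite{BeGe}. The passage from $U$ to $\DG$ is formal, so the difficulty lies in the statement for $U$.

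What translation does to a Verma module is an easy computation. The problem is to get from Verma modules to arbitrary modules. Bernstein and Gelfand do this with their theory of projective functors \cite[sec.~3]{BeGe}; a recent account is \cite[sec.~22--24]{Et}. They determine all natural transformations between such functors from the values on a dominant Verma module, and then lift from strict to generalized infinitesimal characters. This rests on Kostant's description of $U$ as a module over its center and under the adjoint action, and on Duflo's theorem on the annihilators of Verma modules. There is also a geometric approach through localization on the flag variety \cite{BeGi}.

\vskip8pt

{\it The method.} We use none of these results. There is no need to construct or classify natural transformations, because the adjunctions already provide two of them,
\[M \stackrel{\eta}{\lra} \cTmula\cTlamu M \stackrel{\vep}{\lra} M \;.\]
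It is enough to prove that they are invertible, and invertibility is detected by a determinant. For a finite-dimensional representation $V$, let $A_V$ be the centralizer of the diagonal copy of $U$ in $\End(V) \ot U$.

\vskip8pt

{\bf Proposition 2.} (Prop.~\ref{CH}) {\it If $a \in A_V$ is injective on $V \ot M(w \cdot \lambda)$ for all $w \in W$, then it is bijective on $V \ot M$ for every $U$-module $M$ killed by a power of $\ker(\chi_\lambda)$.}

\vskip8pt

To prove this we take the characteristic polynomial of $a$ on a finite-dimensional generating subspace of $V \ot M(\xi)$, and multiply its $W$-conjugates. The result is an equation for $a$ with coefficients in $\frz_E$. The same equation yields the finiteness statement needed to define the functors. Theorem 1 follows by applying Proposition 2 to a $2 \times 2$ block matrix with off-diagonal entries $\eta$ and $\vep$.

The core of the proof consists of \ref{CH}, \ref{projectors} and sections \ref{Verma section} and \ref{U section}. It uses only the Harish-Chandra isomorphism and the basic facts listed in \ref{facts}. No result of \cite{JLS} or \cite{BeGe} is assumed.

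\vskip8pt

{\it Relations with other work.} The algebra $A_V$ was introduced by B.~Kostant \cite{Ko}, who found polynomial equations over $\frz_E$ for the elements coming from the center. Corollary \ref{projectors} is a form of his finiteness theorem, cf.\ also \cite[2.5, 2.6]{BeGe}. Studying such algebras through matrices with polynomial entries goes back to Harish-Chandra and to J.~Lepowsky's proof of the subquotient theorem \cite{Le}, of which Proposition 2 is an elementary relative; see \cite{Ha} for a recent discussion. Polynomial dependence on the highest weight and products over $W$ are applied to translation functors by K.~G\"unzl \cite{Gu}. The composite $\vep\eta$ is a relative trace in the sense of Bernstein \cite{Be}, but we do not need his formula for it. The computation on Verma modules in section \ref{Verma section} is the classical one of Jantzen and Bernstein--Gelfand, cf.\ \cite[7.5, 7.6]{Hu} and \cite[24.1]{Et}. The formalism of section \ref{tensoring} is that of \cite[sec.~6]{AS} and \cite[sec.~2.3]{JLS}. We include proofs of all of these statements that we use. Our contribution is the use of a Cayley--Hamilton identity in place of the theory of projective functors, which we have not seen elsewhere.

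\vskip8pt

{\it Notation.} We mostly keep the notation of \cite{JLS}. Fix a Borel subgroup $\bB \supset \bT$, and let $\frg \supset \frb \supset \frt$ be the Lie algebras. Write $\Phi \supset \Phi^+$ for the roots and the positive roots, $\Lambda_r$ for the root lattice, $\rho$ for the half-sum of $\Phi^+$, and $\frn^-$ for the sum of the negative root spaces of $\frg_E$. The dot-action is $w \cdot \xi = w(\xi+\rho)-\rho$, and $|\xi|$ is the orbit of $\xi$. A weight $\xi \in \frt_E^*$ is {\it anti-dominant} if $\pair{\xi+\rho}{\alpha^\vee} \notin \Z_{\ge 1}$ for all $\alpha \in \Phi^+$. The Verma module $M(\xi)$ has highest weight $\xi$ and infinitesimal character $\chi_\xi: \frz_E \ra E$, and we put $\frm_\xi = \ker(\chi_\xi)$.

Unadorned tensor products are over $E$. A {\it representation} is a finite-dimensional algebraic representation of $\bG$ over $E$. The trivial one is denoted by $E$, and the dual of $V$ by $V^*$.

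\section{Translation functors}

\subsection{Background on enveloping algebras and distribution algebras}

\begin{para}\label{facts}{\it Facts from Lie theory.} We use the following textbook results. Where the references treat semisimple Lie algebras, the reductive case follows by splitting off the center.
\begin{enumerate}
\item[(a)] The map $z \mapsto (\xi \mapsto \chi_\xi(z))$ identifies $\frz_E$ with the algebra of dot-invariant polynomial functions on $\frt^*_E$. In particular, $\frz_E$ is finitely generated, and $\chi_\xi = \chi_{\xi'}$ if and only if $|\xi| = |\xi'|$ \cite[1.10]{Hu}.
\item[(b)] The endomorphisms of $M(\xi)$ are the scalars. For a representation $V$, the module $V \ot M(\xi)$ has a finite filtration with quotients $M(\xi+\beta)$, where $\beta$ runs through the weights of $V$ with multiplicity \cite[1.3, 3.6]{Hu}.
\item[(c)] For an algebraic weight $\nu$ with dominant $W$-conjugate $\onu$, the simple module $L(\onu)$ of highest weight $\onu$ is a representation, with dual $L(\overline{-\nu})$. Its weights form a $W$-stable subset of $\onu - \Z_{\ge 0}\Phi^+$, and each $w(\nu)$ has multiplicity one. Every rational $\bG$-module over $E$ is a direct sum of such modules \cite[II.2, II.5.6]{Ja}.
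\item[(d)] The set $\Phi_{[\xi]} = \{\alpha \in \Phi \mid \pair{\xi}{\alpha^\vee} \in \Z\}$ is a root system with positive system $\Phi_{[\xi]}^+ = \Phi_{[\xi]} \cap \Phi^+$. Its Weyl group is $\{w \in W \mid w \cdot \xi - \xi \in \Lambda_r\}$ \cite[3.4]{Hu}.
\end{enumerate}
\end{para}

\begin{para}\label{distributions}{\it Distributions.} The multiplication in $\DG$ is separately continuous, and the Dirac distributions $\delta_g$ span a dense subspace \cite[2.3, 3.1]{ST1}. The same is true of $\DH$, for $H \sub G$ compact open. The embedding $U \ra \DH \sub \DG$ sends $\frx \in \frg$ to $f \mapsto \frac{d}{dt}f(\exp(t\frx))|_{t=0}$. As $\bG$ is connected, $\frz_E$ commutes with all $\delta_g$, and is therefore central.
\end{para}

\begin{para}\label{completions}{\it Completions and coadmissible modules.} We recall the construction of \cite[sec.~4, 5]{ST2}. Choose an open normal uniform subgroup $H_0 \sub H$ with ordered basis $h_1,\ldots,h_d$, and put $b_i = \delta_{h_i}-1$. A locally $\Qp$-analytic distribution on $H$ has a unique expansion $\sum c_{k,g}\, b_1^{k_1}\cdots b_d^{k_d}\delta_g$, where $g$ runs through representatives of $H/H_0$. For $\frac1p < r < 1$ one has the submultiplicative norm $\sup |c_{k,g}|\,r^{\kappa(k_1+\cdots+k_d)}$, where $\kappa = 1$ for odd $p$ and $\kappa=2$ for $p=2$. The algebra $\DrH$ is the completion of $\DH$ for the quotient seminorm.

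We take $H_0$ inside the congruence subgroup of level $p^2$ of a split integral model of $\bG$. Then every representation has a lattice on which $H_0$ acts trivially modulo $p^2$.\footnote{This choice only ensures that the tensor products of \ref{tensor} exist for all $r$. For any other $H_0$, the proof of the equivalence applies unchanged whenever $\Delta_L$ and $\Delta_{L^*}$ extend continuously to $\DrH$, which is what is needed to define the two functors.}

For a $\DG$-module $M$ put $M_r = \DrH \ot_{\DH} M$. Then $M$ is coadmissible if and only if all $M_r$ are finitely generated and $M \ra \varprojlim_r M_r$ is bijective \cite[sec.~3, 6]{ST2}.
\end{para}

\subsection{Tensor products with representations}\label{tensoring}

From now on $R$ denotes one of the rings $U$, $\DG$, $\DH$, $\DrH$.

\begin{para}\label{tensor}{\it The diagonal action.} Let $(V,\sigma)$ be a representation, with matrix coefficients $\sigma_{ij}$ in some basis. For $R = \DG$ or $\DH$ define a continuous linear map
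\[\Delta_V: R \lra \End(V) \ot R \;, \qquad \Delta_V(\delta)_{ij}(f) = \delta(\sigma_{ij}f) \;.\]
It sends $\delta_g$ to $\sigma(g) \ot \delta_g$, so it is an algebra homomorphism by density. By the Leibniz rule it sends $\frx \in \frg$ to ${\rm d}\sigma(\frx) \ot 1 + 1 \ot \frx$. It thus restricts to the usual diagonal map on $U$.

The map $\Delta_V$ also extends continuously to $\DrH$. Indeed, the same formula defines it on $\Qp$-analytic distributions, where
\[\Delta_V(b_i) = \sigma(h_i) \ot b_i + (\sigma(h_i)-1) \ot 1 \;.\]
With respect to a lattice as in \ref{completions}, this has norm at most $\max(r^\kappa,p^{-2}) = r^\kappa$. Hence $\Delta_V$ is bounded, and it stays so for the quotient seminorm.

For every $R$-module $M$, the map $\Delta_V$ makes $V \ot M$ an $R$-module, functorially in $M$. We have $E \ot M = M$ and $V' \ot (V \ot M) = (V' \ot V) \ot M$, and a $\bG$-map $V \ra V'$ induces an $R$-linear map $V \ot M \ra V' \ot M$. Each of these assertions is an identity between continuous maps from $R$ to matrices over $R$, and is clear on the $\delta_g$. The case $R=U$ follows by restriction.
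\end{para}

\begin{lemma}\label{finiteness} Let $V$ be a representation.
\begin{enumerate}
\item[(i)] If a subspace $M_0$ generates the $R$-module $M$, then $V \ot M_0$ generates $V \ot M$.
\item[(ii)] If $M$ is a coadmissible $\DG$-module, so is every direct summand of $V \ot M$.
\end{enumerate}
\end{lemma}

\begin{proof} The canonical maps $E \ra V^* \ot V$ and $V \ot V^* \ra E$ are $\bG$-maps. So the usual adjunction for vector spaces restricts to a bijection
\[\Hom_R(V \ot M,Y) = \Hom_R(M,V^* \ot Y) \;.\]

(i) Let $Y$ be the quotient of $V \ot M$ by the submodule generated by $V \ot M_0$. The adjoint of the quotient map vanishes on $M_0$, hence is zero. Thus $Y=0$.

(ii) For a $\DrH$-module $Y$, the adjunction identifies both $\Hom_{\DrH}(V \ot M_r,Y)$ and $\Hom_{\DH}(V \ot M,Y)$ with $\Hom_{\DH}(M,V^* \ot Y)$. Hence the natural map $(V \ot M)_r \ra V \ot M_r$ is an isomorphism. These modules are finitely generated by (i), and their limit is $V \ot M$. Both properties pass to direct summands.
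\end{proof}

\subsection{A Cayley--Hamilton identity}

Let $V$ be a representation, and let $A_V \sub \End(V) \ot U$ be the centralizer of $\Delta_V(U)$. For every $U$-module $M$, the algebra $A_V$ acts on $V \ot M$ by $U$-linear maps. It contains $\Delta_V(\frz_E)$. It also contains $1 \ot \frz_E$ as a central subalgebra, and we regard it as a $\frz_E$-algebra in this second way.

\begin{prop}\label{CH} Let $a \in A_V$ and $\lambda \in \frt^*_E$. There is a monic polynomial $f \in E[t]$ with the following properties.
\begin{enumerate}
\item[(i)] If $M$ is a $U$-module with $\frm_\lambda^n M = 0$, then $f(a)^n$ kills $V \ot M$.
\item[(ii)] If $a$ is injective on $V \ot M(w \cdot \lambda)$ for all $w \in W$, then $f(0) \neq 0$.
\end{enumerate}
Under the hypothesis of {\rm (ii)}, $a$ is therefore bijective on $V \ot M$ for every $M$ as in {\rm (i)}.
\end{prop}

\begin{proof} Identify every Verma module $M(\xi)$ with the vector space $U(\frn^-)$. Let $N$ be the sum of those weight spaces of $V \ot U(\frn^-)$ whose weight occurs in $V$; here $\frt$ acts on $U(\frn^-)$ by the adjoint action. The space $N$ is finite-dimensional, independent of $\xi$, and contains $V \ot 1$. It generates $V \ot M(\xi)$ by \ref{finiteness} (i). It is a sum of weight spaces of $V \ot M(\xi)$, so $a$ induces an endomorphism $a_\xi$ of $N$. By the Poincar\'e--Birkhoff--Witt theorem, $a_\xi$ depends polynomially on $\xi$. Put
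\[P(\xi,t) = \prod_{w \in W} \det\big(t - a_{w \cdot \xi}\big) \;.\]
The coefficients of $P$ are dot-invariant polynomials in $\xi$. By \ref{facts} (a) we can write $P(\xi,t) = \sum_i \chi_\xi(z_i)t^i$ with $z_i \in \frz_E$. We claim that
\begin{equation}\label{identity}
\sum_i z_i a^i = 0 \quad \mbox{in } A_V \;.
\end{equation}

The left side acts on $V \ot M(\xi)$ as $P(\xi,a)$. This operator kills $N$ by the Cayley--Hamilton theorem. Being $U$-linear, it kills all of $V \ot M(\xi)$. So the matrix entries of $\sum z_ia^i$ are elements of $U$ which kill every Verma module. By \ref{facts} (c) they kill every rational $\bG$-module, in particular the coordinate ring $E[\bG]$. But $U$ acts faithfully on $E[\bG]$, as the algebra of left-invariant differential operators. This proves (\ref{identity}).

Now take $f(t) = P(\lambda,t)$. By (\ref{identity}),
\[f(a) = \sum_i \big(\chi_\lambda(z_i)-z_i\big)a^i \;\in\; \frm_\lambda A_V \;.\]
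Hence $f(a)^n \in \frm_\lambda^nA_V$, which gives (i). Assertion (ii) holds because $f(0) = \pm\prod_w \det(a_{w \cdot \lambda})$. Finally, an operator annihilated by a polynomial with non-zero constant term is invertible.
\end{proof}

\begin{para}{\it Primary components.} An $R$-module $Y$ is {\it $\frz$-finite} if each of its elements is killed by an ideal of finite codimension in $\frz_E$. By the Chinese remainder theorem, $Y$ is then the direct sum of its $\frm$-primary components, for $\frm \sub \frz_E$ maximal. These are $R$-submodules and depend only on the underlying $U$-module. The projections onto them commute with all $U$-linear maps. We write $\pr_{|\xi|}$ for the projection belonging to $\frm_\xi$, and $R\md_{|\xi|}$ for the category of $R$-modules in which every element is killed by a power of $\frm_\xi$.
\end{para}

\begin{cor}\label{projectors} Fix a representation $V$, weights $\lambda,\xi \in \frt_E^*$, and $n \ge 1$. There is an ideal $J \sub \frz_E$ of finite codimension which kills $V \ot M$ for all $U$-modules $M$ with $\frm_\lambda^nM=0$. There is also an element $z \in \frz_E$ such that $\Delta_V(z)$ acts as $\pr_{|\xi|}$ on $V \ot M$ for all these $M$.
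\end{cor}

\begin{proof} Let $y_1,\ldots,y_l$ generate the algebra $\frz_E$, and let $f_j$ be the polynomial attached to $\Delta_V(y_j)$ by \ref{CH}. Take $J = (f_1(y_1)^n,\ldots,f_l(y_l)^n)$. For $z$ take a lift of the idempotent of the Artin ring $\frz_E/J$ belonging to $\frm_\xi$, or $z=0$ if $J \not\sub \frm_\xi$.
\end{proof}

\subsection{The functors and the two comparison maps}

\begin{para}\label{functors}{\it The functors.} Let $\nu = \mu-\lambda$ be algebraic, and put $L = L(\onu)$. By \ref{projectors}, tensoring an object of $R\md_{|\lambda|}$ or $R\md_{|\mu|}$ with a representation gives a $\frz$-finite module. Since $L^* \cong L(\overline{-\nu})$, the translation functors between these two categories are
\[\cTlamu M = \pr_{|\mu|}(L \ot M) \;, \qquad \cTmula M' = \pr_{|\lambda|}(L^* \ot M') \;.\]
\end{para}

\begin{para}\label{maps}{\it The maps $\eta$ and $\vep$.} Put $X = L^* \ot L$, and let $(l_i)$, $(l_i^*)$ be dual bases of $L$ and $L^*$. We have the $\bG$-maps
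\[\iota: E \ra X \,, \;\; 1 \mapsto \sum_i l_i^* \ot l_i \;, \qquad \ev: X \ra E \,, \;\; l^* \ot l \mapsto l^*(l) \;.\]
We use the same symbols for their tensor products with a module $M \in R\md_{|\lambda|}$. On $X \ot M = L^* \ot (L \ot M)$ the projections $\pr_{|\lambda|}$ and $\id_{L^*} \ot \pr_{|\mu|}$ commute. Their product $\pi$ is a projection with image $\Theta M := \cTmula\cTlamu M$. Define
\[\eta_M = \pi \circ \iota: M \lra \Theta M \;, \qquad \vep_M = \ev|_{\Theta M}: \Theta M \lra M \;.\]
By \ref{tensor} these maps are $R$-linear and natural in $M$. As maps of vector spaces, they depend only on the underlying $U$-module of $M$.
\end{para}

\begin{lemma}\label{nonzero} If $\cTlamu M \neq 0$, then $\eta_M \neq 0$ and $\vep_M \neq 0$.
\end{lemma}

\begin{proof} The projection $\pr_{|\lambda|}$ commutes with $U$-linear maps and is the identity on $M$. Therefore
\[\eta_M(m) = \sum_i l_i^* \ot \pr_{|\mu|}(l_i \ot m) \;, \qquad \vep_M\big(\pi(l^* \ot y)\big) = (l^* \ot \id_M)\big(\pr_{|\mu|}(y)\big)\]
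for $m \in M$, $l^* \in L^*$ and $y \in L \ot M$. If either expression vanishes identically, then $\pr_{|\mu|}$ is zero on $L \ot M$.
\end{proof}

\section{Categorical equivalences}

In this section $\lambda$ and $\mu$ satisfy conditions (i)--(iii) of Theorem 1, and we keep the notation of \ref{functors} and \ref{maps}. Note that the conditions are symmetric in $\lambda$ and $\mu$. We treat first Verma modules, then all $U$-modules, and then modules over distribution algebras.

\subsection{Verma modules}\label{Verma section}

\begin{lemma}\label{weights} If $\beta$ is a weight of $L$ and $\lambda+\beta \in W \cdot \mu$, then $\beta = \nu$.
\end{lemma}

\begin{proof} We use the $W$-invariant form $(\xi,\xi') = \sum_{\alpha \in \Phi}\pair{\xi}{\alpha^\vee}\pair{\xi'}{\alpha^\vee}$ on $\frt^*_E$. It is integer-valued on algebraic weights and positive definite on $\Lambda_r$, and $2(\xi,\alpha) = (\alpha,\alpha)\pair{\xi}{\alpha^\vee}$ for $\alpha \in \Phi$. If $\overline\beta$ is the dominant conjugate of $\beta$, then \ref{facts} (c) gives
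\[(\nu,\nu)-(\beta,\beta) = (\onu-\overline\beta,\,\onu+\overline\beta) \ge 0 \;.\]

Put $\lambda' = \lambda+\rho$ and $\mu' = \mu+\rho$, and write $\lambda'+\beta = w(\mu')$. Then $\gamma := w(\mu')-\mu' = \beta-\nu$ lies in $\Lambda_r$. By \ref{facts} (d), $w$ belongs to the Weyl group of $\Phi_{[\mu]} = \Phi_{[\lambda]}$. Choose a reduced expression $w = s_1 \cdots s_k$ in that group, where $s_j$ is the reflection in the simple root $\alpha_j$ of $\Phi^+_{[\mu]}$. Telescoping gives
\[\gamma = \sum_j n_j\gamma_j \;, \qquad n_j = -\pair{\mu'}{\alpha_j^\vee} \;, \qquad \gamma_j = s_1 \cdots s_{j-1}(\alpha_j) \in \Phi^+_{[\mu]} \;.\]
By anti-dominance, $n_j \in \Z_{\ge 0}$ and $(\lambda',\gamma_j) \in {\mathbb Q}_{\le 0}$. Since $\mu'+\gamma = w(\mu')$, we have $(\gamma,\gamma) = -2(\mu',\gamma)$. Hence
\[0 \;\ge\; (\beta,\beta)-(\nu,\nu) \;=\; 2(\nu,\gamma)+(\gamma,\gamma) \;=\; -2\sum_j n_j(\lambda',\gamma_j) \;.\]
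It follows that $(\lambda',\gamma_j) = 0$ whenever $n_j \neq 0$. For these $j$ the reflection in $\gamma_j$ fixes $\lambda'$, hence also $\mu'$ by condition (iii). Thus $(\gamma,\gamma) = -2(\mu',\gamma) = 0$, and $\gamma = 0$.
\end{proof}

\begin{cor}\label{Verma} For $R=U$ and $M = M(w \cdot \lambda)$ with $w \in W$, the maps $\eta_M$ and $\vep_M$ are bijective.
\end{cor}

\begin{proof} The module $L \ot M$ is filtered by the Verma modules of highest weights $w \cdot \lambda+\beta = w \cdot (\lambda+w^{-1}(\beta))$. By \ref{weights}, only $\beta = w(\nu)$ gives the infinitesimal character $\chi_\mu$, and this weight has multiplicity one. Hence $\cTlamu M \cong M(w \cdot \mu)$. By symmetry, $\Theta M \cong M$. The maps $\eta_M$ and $\vep_M$ are non-zero by \ref{nonzero}, and a non-zero endomorphism of a Verma module is invertible.
\end{proof}

\subsection{Modules over the enveloping algebra}\label{U section}

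\begin{theorem}\label{U-equivalence} The maps $\eta_M$ and $\vep_M$ are bijective for every $M \in U\md_{|\lambda|}$.
\end{theorem}

\begin{proof} The module $M$ is the increasing union of the submodules $M_n$ killed by $\frm_\lambda^n$, and $\Theta M$ is the union of the $\Theta M_n$. So we may fix $n \ge 1$ and consider only modules killed by $\frm_\lambda^n$. The Verma modules $M(w \cdot \lambda)$ are among them.

By \ref{projectors} there are $z,z' \in \frz_E$ such that, for all these modules $M$, the element $\Delta_L(z)$ acts on $L \ot M$ as $\pr_{|\mu|}$ and $\Delta_X(z')$ acts on $X \ot M$ as $\pr_{|\lambda|}$. Then
\[q = \Delta_X(z')\,\big(\id_{L^*} \ot \Delta_L(z)\big) \in A_X\]
acts on $X \ot M$ as $\pi$. Since $\iota$ and $\ev$ are $\bG$-maps, the block matrix
\[a = \begin{pmatrix} 1-q & q \circ \iota \\ \ev \circ q & 0 \end{pmatrix}\]
belongs to $A_{X \oplus E}$. On $(X \oplus E) \ot M = \ker(\pi) \oplus \Theta M \oplus M$ it acts by
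\[(x,\,y,\,m) \longmapsto \big(x,\,\eta_M(m),\,\vep_M(y)\big) \;.\]
Thus $a$ is bijective on $(X \oplus E) \ot M$ if and only if both $\eta_M$ and $\vep_M$ are bijective. By \ref{Verma} this is the case for all $M(w \cdot \lambda)$. By \ref{CH} it is then the case for every $M$ killed by $\frm_\lambda^n$.
\end{proof}

\subsection{Modules over distribution algebras}

\begin{theorem}\label{D-equivalence} Let $\lambda,\mu \in \frt^*_E$ satisfy conditions {\rm (i)--(iii)} of Theorem 1, and let $R$ be one of $U$, $\DG$, $\DH$, $\DrH$. Then
\[\cTlamu: R\md_{|\lambda|} \lra R\md_{|\mu|} \qquad \mbox{and} \qquad \cTmula: R\md_{|\mu|} \lra R\md_{|\lambda|}\]
are mutually quasi-inverse equivalences. They restrict to equivalences between the subcategories of finitely generated modules and, for $R=\DG$, between the subcategories of coadmissible modules.
\end{theorem}

\begin{proof} For $M \in R\md_{|\lambda|}$ the natural map $\eta_M: M \ra \cTmula\cTlamu M$ is $R$-linear by \ref{maps}. It is bijective by \ref{U-equivalence}, applied to the underlying $U$-module. Hence $\cTmula \circ \cTlamu \cong \id$. Exchanging $\lambda$ and $\mu$ gives $\cTlamu \circ \cTmula \cong \id$. By \ref{finiteness}, both functors preserve finite generation and coadmissibility.
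\end{proof}

\begin{rem} For $R=U$ the argument works over any field of characteristic zero over which $\frg$ is split, and it is enough that $\mu-\lambda$ be integral. Indeed, one splits off the center of $\frg$, on which $L$ is given by a character, and takes the simply connected group for the derived algebra. This recovers the equivalence of \cite[4.1]{BeGe}. The method does not give the classification of projective functors obtained in that paper.
\end{rem}

\end{document}
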